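\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Sing}{Sing}

\title[Singular capillarity minimizers in dimension six]{Singular minimizers in dimension six for the capillarity one-phase Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular points at which a minimizing one-phase free boundary meets a permeable wall. Ferreri, Tortone and Velichkov bounded the dimension of this set by $d-5$, while the sharp bound in the interior is now known to be $d-7$. We prove that the bound $d-7$ holds at the wall for contact angles close to $\pi/2$, and that it is false in general: for every sufficiently small contact angle there is a singular minimizing cone in dimension six. Thus the critical dimension depends on the angle, and singularities appear on the wall in a dimension in which they cannot appear in the interior.
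\end{abstract}

\maketitle

\section{Introduction}

The free boundary of a non-negative minimizer of the Alt--Caffarelli functional \cite{AC}
\[
\int\big(|\nabla u|^2+\ind_{\{u>0\}}\big)\,dx
\]
in a domain of $\R^d$ is smooth outside a closed set of dimension at most $d-7$. Singular minimizing cones were excluded by Caffarelli, Jerison and Kenig \cite{CJK} for $d=3$, by Jerison and Savin \cite{JS} for $d=4$, and in the recent preprint \cite{OAI} for $d=5,6$. The cone of De Silva and Jerison \cite{DJ} in $\R^7$ shows that the bound is optimal. In this paper we ask whether the same bound holds where the free boundary meets a wall with prescribed flux.

\subsection{The free boundary problem}
For $E\subset\R^d$ let $E^+=E\cap\{x_d>0\}$ and $E'=E\cap\{x_d=0\}$. Ferreri, Tortone and Velichkov \cite{FTV} introduced the functional
\[
\mathcal F(u,E)=\int_{E^+}\big(\nabla u\cdot A\nabla u+Q\ind_{\{u>0\}}\big)\,dx+2\int_{E'}\beta u\,dx'.
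\]
The coefficients are H\"older continuous, $A$ is symmetric and uniformly elliptic, $Q$ is bounded below by a positive constant, and
\[
\kappa:=\frac{\beta}{\sqrt{(e_d\cdot Ae_d)\,Q}}\in(-1,1)\qquad\text{on }E'.
\]
A \emph{minimizer} in $E$ is a non-negative $u\in H^1(E^+)$ with least energy among the non-negative functions with the same trace on $(\partial E)^+$.

After a linear change of variables, the blow-ups at a point $x_0\in E'\cap\partial\{u>0\}$ are non-zero one-homogeneous global minimizers (minimizers in every ball) of
\[
J(u,E)=\int_{E^+}\big(|\nabla u|^2+q^2\ind_{\{u>0\}}\big)\,dx+2m\int_{E'}u\,dx',\qquad \frac mq=\kappa(x_0).
\]
The point $x_0$ is \emph{regular} if some blow-up is a half-plane solution
\[
\big(\sqrt{q^2-m^2}\;x\cdot e+mx_d\big)^+,\qquad |e|=1,\quad e\perp e_d .
\]
The contact angle, measured inside $\{u>0\}$, is then $\arccos(-\kappa(x_0))$. The other points of $E'\cap\partial\{u>0\}$ form the set $\Sing(u)$.

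\subsection{The critical dimension}
Let $d^*(\kappa)$ be the first dimension in which $J$, with $m/q=\kappa$, has a non-zero one-homogeneous global minimizer which is not a half-plane solution, and let $d^*=\min_\kappa d^*(\kappa)$. The main theorem of \cite{FTV} (Theorem 1.3 there) states that the free boundary is $C^{1,\alpha}$ up to the wall near regular points, that $\Sing(u)$ is empty for $d<d^*$, locally finite for $d=d^*$ and of dimension at most $d-d^*$ for $d>d^*$, and that $d^*\ge5$.

Half of the De Silva--Jerison cone is a minimizer for $m=0$, so $d^*\le7$. In view of \cite{OAI}, the natural sharp form of the theorem would be $d^*=7$. Our main result disproves this.

\begin{theorem}[Singular minimizers in dimension six]\label{t:main}
There is $\kappa_1\in(0,1)$ such that, whenever $-q<m<-\kappa_1q$, the functional $J$ in dimension $d=6$ has a one-homogeneous global minimizer $u$ with
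\[
\{u>0\}\cap\{x_6=0\}=\{x_1^2+x_2^2+x_3^2+x_4^2>c\,x_5^2\}\quad\text{for some }c>0.
\]
Away from the origin its free boundary is $C^3$ up to the wall, and $\Sing(u)=\{0\}$. For the same $q$ and $m$, in every dimension $d\ge6$ there is a global minimizer whose singular set is a $(d-6)$-dimensional plane.
\end{theorem}

For nearly orthogonal contact, on the other hand, the bound $d-5$ improves to the optimal one.

\begin{theorem}[Nearly orthogonal contact]\label{t:small}
There is an absolute constant $\kappa_0>0$ with the following property. If $|\kappa|\le\kappa_0$ on $B_1'$ and $u$ minimizes $\mathcal F$ in $B_1\subset\R^d$, then $\Sing(u)$ is empty for $d\le6$, locally finite for $d=7$, and of Hausdorff dimension at most $d-7$ for $d>7$. The bound is attained for $\beta=0$.
\end{theorem}

Hence $d^*(\kappa)$ is not constant. Together with the lower bound of \cite{FTV}, which none of our proofs uses, Theorem \ref{t:main} gives $d^*\in\{5,6\}$. We do not decide whether a singular cone exists in dimension five for some angle, and $\kappa_0,\kappa_1$ are not explicit. The proof of Theorem \ref{t:main} uses neither \cite{FTV} nor \cite{OAI} and needs no computer. Theorem \ref{t:small} is deduced from these two papers by compactness.

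\subsection{Related work}
For capillary minimal hypersurfaces, Chodosh, Edelen and Li \cite{CEL} obtained regularity by perturbing from the angles $\pi/2$ and $0$, and Firester, Tsiamis and Wang \cite{FTW} constructed singular minimizing cones. In that setting the small angle limit is the Alt--Caffarelli problem. We borrow the idea of looking at these two regimes. Here the small angle limit turns out to be the Alt--Phillips problem \cite{AP} with exponent $2/3$, posed on the wall.

Savin and Yu \cite{SY} constructed minimizing Alt--Phillips cones for exponents close to $1$ and found the stability threshold of the radial cone; see also \cite{AP8} for examples in $\R^8$. Fern\'andez-Real \cite{FR} proved that stable cones in $\R^3$ are flat for exponents in $(0,2/3]$. For the exponent $2/3$ in $\R^5$, the radial cone lies exactly at the threshold of \cite{SY}, which leaves no room for a perturbation. We therefore construct a different cone, which is strictly stable. We prove minimality with subcalibrations in the sense of De Philippis and Paolini \cite{DP}, written in the space of graphs as in \cite{ABD}.

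\section{Main steps of the proof of Theorem \ref{t:main}}

\subsection{The thin film scaling}
Only the ratio $m/q$ matters, so we take $m=-1$ and $q^2=1+\eps^2$ with $\eps>0$ small. We write the points of the upper half-space of $\R^6$ as $(x,\eps y)$, with $x\in\R^5$ and $y\ge0$. In Sections 2--7, $\nabla$, $\dive$ and $\Delta$ act on $x$ unless otherwise stated. To a function $u\ge0$ we associate $W\ge y$ by
\begin{equation}\label{e:uW}
u(x,\eps y)=\eps\big(W(x,y)-y\big).
\end{equation}
Then
\[
|\nabla u|^2+(\partial_6u)^2+q^2\ind_{\{u>0\}}+2\partial_6u=\eps^2\ind_{\{W>y\}}\big(|\nabla W|^2+\eps^{-2}W_y^2+1\big).
\]
The term $2\partial_6u$ integrates to the wall term of $J$, plus a term fixed by the boundary datum. So minimizing $J$ is the same as minimizing
\[
E_\eps(W)=\int_{\{W>y\}}\big(|\nabla W|^2+\eps^{-2}W_y^2+1\big)\,dx\,dy
\]
among functions $W\ge y$. The Euler--Lagrange system is
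\begin{equation}\label{e:EL}
\begin{cases}
\Delta W+\eps^{-2}W_{yy}=0&\text{in }\{W>y\},\\
W_y=0&\text{on }\{y=0\}\cap\{W>0\},\\
|\nabla W|^2+\eps^{-2}(W_y^2-2W_y)=1&\text{on the free boundary}.
\end{cases}
\end{equation}
For $W=\max\{H(x),y\}$ with $H\ge0$, the energy is
\begin{equation}\label{e:E0}
E_0(H)=\int H\big(1+|\nabla H|^2\big)\,dx.
\end{equation}
In terms of $H^{3/2}$ this is the Alt--Phillips functional with exponent $2/3$. Its equation and its linearized operator are
\begin{equation}\label{e:h}
2h\Delta h+|\nabla h|^2=1,\qquad L\phi:=\dive(h\nabla\phi)+\phi\,\Delta h .
\end{equation}

\subsection{The limit cone}
On $\R^5$ we set
\[
s=|(x_1,\dots,x_4)|=r\cos\theta,\qquad t=x_5=r\sin\theta,\qquad \tau=\tan\theta,\qquad T=\tau^2,
\]
and denote by $e_r,e_\theta,e_s$ the corresponding unit vectors. A function is \emph{symmetric} if it depends only on $s$ and $|t|$. Formulas are written for $\theta\ge0$ and extended by reflection.

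\begin{proposition}\label{p:cone}
There are an angle $\theta_0$, with $\frac{20}9<T_0:=\tan^2\theta_0<\frac{10}3$, and a symmetric solution $h=rf(\theta)$ of \eqref{e:h} in $\Omega=\{|\theta|<\theta_0\}$, smooth on $\overline\Omega\setminus\{0\}$, such that $h>0$ in $\Omega$, $h=0$ on $\partial\Omega$, and $h_s>0$ on $\overline\Omega\setminus\{0\}$.
\end{proposition}

\begin{proposition}\label{p:lin}
\begin{enumerate}
\item[(i)] Among symmetric functions smooth on $\overline\Omega\setminus\{0\}$, the operator $L$ is a bijection from the one-homogeneous ones to the zero-homogeneous ones.
\item[(ii)] There are $\lambda>0$ and a smooth even function $\Phi>0$ on $[-\theta_0,\theta_0]$ such that the field $X=\nabla\log(r^{-2}\Phi)$ satisfies
\[
\dive(hX)+h|X|^2+\Delta h=-\lambda/r\qquad\text{in }\Omega.
\]
\item[(iii)] There is $c>0$ such that $|\nabla h-hX|^2\ge1+cf$ in $\Omega$.
\end{enumerate}
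\end{proposition}

We extend $f$ and $\Phi$ to smooth symmetric functions on the unit sphere, with $\Phi>0$ everywhere and $f<0$ for $|\theta|>\theta_0$.

\subsection{A subcalibration for the limit cone}
For $(x,w)\in\R^5\times(0,\infty)$ and a pair $(b,\zeta)$ with values in $\R^5\times\R$, put
\[
\delta=\frac{w-h(x)}{r},\qquad \cR(b,\zeta)=\partial_w(w\zeta)-2w\dive b .
\]

\begin{proposition}\label{p:cal}
There are constants $c,e_0>0$ and a bounded zero-homogeneous pair $(b,\zeta)$ such that:
\begin{enumerate}
\item[(a)] on $\{|\delta|\le c\}$ we have $b=\nabla h+(w-h)X$, $\zeta=1-|b|^2-e_0\delta^2$ and $\delta\,\cR(b,\zeta)\ge c\delta^2$;
\item[(b)] $\zeta+|b|^2\le1-c\min\{\delta^2,1\}$ almost everywhere;
\item[(c)] $\cR(b,\zeta)\ge0$ in $\{w>h\}$ and $\cR(b,\zeta)\le0$ in $\{w<h\}$, as distributions.
\end{enumerate}
\end{proposition}

\subsection{Cones with small contact angle}
Since $h_s>0$, the graph $\Sigma$ of $h$ over $\overline\Omega\setminus\{0\}$ can be written as $\{s=S_0(t,w)\}$, where $S_0$ is smooth, positive and one-homogeneous on $\{w\ge0\}\setminus\{0\}$. Let $K=\{(t,y,w):0\le y\le w\}\setminus\{0\}$.

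\begin{proposition}\label{p:exact}
For small $\eps$ there is a positive one-homogeneous $S_\eps\in C^3(K)$, even in $t$ and with $\partial_wS_\eps>0$, such that the function $W_\eps(x,y)$ defined by
\[
S_\eps(t,y,W_\eps)=s\quad\text{if }s>S_\eps(t,y,y),\qquad W_\eps=y\quad\text{otherwise},
\]
solves \eqref{e:EL}. As $\eps\to0$, $S_\eps\to S_0$ in $C^3_{\rm loc}(K)$, and $\eps^{-2}\partial_yW_\eps$, regarded as a function on $K$, converges in $C^2_{\rm loc}(K)$ to $-y\,\Delta h|_{s=S_0}$.
\end{proposition}

\begin{proposition}\label{p:min}
For small $\eps$, the function $W_\eps$ is a global minimizer of $E_\eps$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}
Let $u$ correspond to $W_\eps$ through \eqref{e:uW}. By Proposition \ref{p:min} it is a one-homogeneous global minimizer of $J$ with $m/q=-(1+\eps^2)^{-1/2}$. Its free boundary is $\{s=S_\eps(t,y,y)\}$, and on the wall it is positive exactly in $\{s>S_\eps(1,0,0)|t|\}$. This set is not a half-space, so the origin is singular. At the other points of the contact line, $u$ is $C^1$ on $\overline{\{u>0\}}$, with gradient of length $q$ and $\partial_6u=m$. These points are therefore regular.

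For $d>6$ we let $u$ be independent of $d-6$ further variables tangent to the wall. Minimality is preserved, as one sees by applying it on almost every six-dimensional slice of a competitor.\qed

\section{Construction of the limit cone}

\subsection{Proof of Proposition \ref{p:cone}}
For $\alpha\in[\frac3{10},\frac34]$ let $f_0=(7-4\alpha)^{-1/2}$. We look for $h=f_0\,sF(T)$ with $F(0)=1$. With primes denoting $d/dT$, set
\[
v=-F',\qquad p=F+2Tv,\qquad k=p'=v+2Tv'.
\]
Then
\begin{equation}\label{e:der}
h_s=f_0p,\qquad h_t=-2f_0\tau v,\qquad s(h_{ss}+h_{tt})=-2f_0(1+T)k,
\end{equation}
and \eqref{e:h} becomes
\begin{equation}\label{e:F}
2F\big(3p-2(1+T)k\big)+p^2+4Tv^2=7-4\alpha .
\end{equation}
In the variable $\tau$ this is a regular second order equation as long as $F>0$. We take its even solution. It is analytic in $T$, depends continuously on $\alpha$, and has $v(0)=k(0)=\alpha$. Since $(\tau v)_\tau=k$, the function $v$ is the mean of $k$ over $[0,\tau]$.

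Define $n$ by $nF=\frac32p-2(1+T)k$, so that $n(0)=\frac32-2\alpha$. Differentiating \eqref{e:F} gives
\begin{equation}\label{e:kn}
(1+T)k'=k-nv,\qquad Fn'=3nv-\tfrac52k .
\end{equation}
Let $n_-=\frac{5T}{4(1+T)}$ and $n_+=\frac9{10}+\frac{3T}{100}$, and note that $n_-<n_+$ for all $T\ge0$. Eliminating $k$ from the second equation in \eqref{e:kn}, we get
\begin{equation}\label{e:n}
n'=\frac{3v}{F}(n-n_-)-\frac{5}{4(1+T)}\Big(\frac32-n\Big).
\end{equation}

Consider an interval starting at $0$ on which $F>0$ and $n_-\le n\le n_+$. If $k'\ge0$ on $[0,T)$, then $\alpha\le v\le k$ and $F\le1-\alpha T$ at $T$. Hence $T<\frac{10}3$, $n<1$, and $k'(T)>0$ by \eqref{e:kn}. By continuity, on the whole interval
\begin{equation}\label{e:bounds}
0<(1+T)k'\le k,\qquad \alpha\le v\le k,\qquad F''\le0,\qquad n<1,\qquad \frac vF\ge\frac1{10/3-T}.
\end{equation}
At a point where $n=n_-$, equation \eqref{e:n} gives $n'<0<n_-'$. At a point where $n=n_+$, \eqref{e:n} and \eqref{e:bounds} give
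\[
(1+T)\big(1-\tfrac3{10}T\big)(n-n_+)'\ge\tfrac3{4000}\big(40-62T+33T^2\big)>0 .
\]
So the values of $\alpha$ for which $n$ first leaves $[n_-,n_+]$, while $F>0$, through the top and through the bottom form two disjoint relatively open sets. They contain $\frac3{10}$ and $\frac34$ respectively. We fix $\alpha\in(\frac3{10},\frac34)$ in neither set.

By \eqref{e:bounds}, this solution continues until $F$ has a simple zero at some $T_0\le1/\alpha<\frac{10}3$, and $k$ is Lipschitz up to $T_0$. By \eqref{e:kn},
\[
n=\frac52F^{-3}\int_T^{T_0}F^2k .
\]
Thus, near $T_0$, $k\in C^j$ implies $n\in C^j$ and then $k\in C^{j+1}$. Hence $F$ is smooth on $[0,T_0]$, and $p>0$ there.

By concavity $p(T_0)=2T_0v(T_0)\ge2$. Equation \eqref{e:F} at $T_0$ then gives
\begin{equation}\label{e:f0}
4\Big(1+\frac1{T_0}\Big)\le f_0^{-2}<\frac{29}5 .
\end{equation}
In particular $T_0>\frac{20}9$ and $\frac25<f_0<\frac12$.\qed

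\subsection{Estimates for the profile}
Concavity of $F$ also gives
\begin{equation}\label{e:conc}
F\ge1-\frac T{T_0},\qquad \frac vF\le\frac1{T_0-T}.
\end{equation}
We have $f=f_0F\cos\theta$. Put $g=-f_\theta=f_0(p+2v)\sin\theta$ and $D=r\Delta h$. Then
\begin{equation}\label{e:polar}
g_\theta=4f+3\tau g-D,\qquad 2fD+f^2+g^2=1,\qquad g(\theta_0)=1 .
\end{equation}

\begin{lemma}\label{l:prof}
On $[0,\theta_0]$ the function $D$ is non-decreasing, and
\[
2D\ge3(f+\tau g)+\tfrac52Tf,\qquad 81g^2>25(1-9f^2).
\]
\end{lemma}

\begin{proof}
By \eqref{e:der},
\[
D=\tfrac32(f+\tau g)+n(1+T)f,\qquad g_\theta-f=D-2n(1+T)f=2f_0k(1+T)^{3/2}.
\]
The first inequality follows from $n\ge n_-$. Differentiating the second identity in \eqref{e:polar} gives $D_\theta=2n(1+T)g\ge0$.

Since $g_\theta-f\ge\frac35f_0$, the function $g^2+f^2+\frac65f_0f$ is non-decreasing. Hence $g^2\ge(f_0-f)(\frac{11}5f_0+f)$. The last inequality of the lemma is trivial for $f>\frac13$. For $f\le\frac13$ we use $f_0>\frac25$ and obtain
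\[
g^2-\tfrac{25}{81}(1-9f^2)\ge\tfrac{16}9f^2-\tfrac{12}{25}f+\tfrac1{25}>0.\qedhere
\]
\end{proof}

\section{The linearized operator}\label{s:lin}

For an even function $\psi(\theta)$ we have
\[
r^{1-j}L(r^j\psi)=\cos^{-3}\theta\,\big(\cos^3\theta\,f\psi_\theta\big)_\theta+\big(D+j(j+4)f\big)\psi .
\]
Let $\mathcal V$ be the space of even functions on $(-\theta_0,\theta_0)$ with $\int(f\psi_\theta^2+\psi^2)<\infty$. It embeds compactly in $L^2$, so the Fredholm alternative holds for these operators, and each has a positive first eigenfunction.

Suppose that $\psi\in\mathcal V$ solves $(\cos^3\theta f\psi_\theta)_\theta=V\psi+G$ with $V,G$ smooth. Finiteness of the energy forces
\[
\cos^3\theta\,f\psi_\theta=\int_{\theta_0}^\theta(V\psi+G).
\]
As $f$ has a simple zero at $\theta_0$, it follows that $\psi$ is smooth up to $\theta_0$. If moreover $G=0$ and $\psi(\theta_0)=0$, then $\psi\equiv0$ by Gronwall's lemma.

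\subsection{Proof of Proposition \ref{p:lin}(i)}
It suffices to prove injectivity. Let $s\sigma(\tau)$ be a non-zero element of the kernel, with $\sigma$ even and $\sigma(0)=-1$. With $j=\tau\sigma_\tau-\sigma$ and $\ell=v/F$, the equation reads
\begin{equation}\label{e:sigma}
(1+T)\sigma_{\tau\tau}=\big(4+2(1+T)\ell\big)j-\big(\tfrac32+n+(3T-2)\ell\big)\sigma .
\end{equation}
While $j>0$, the quotient $z=\sigma/j$ satisfies, as a function of $T$,
\[
\mathcal N[z]:=2z'-\frac{1+z}T+\frac z{1+T}\Big[4+2(1+T)\ell-\big(\tfrac32+n+(3T-2)\ell\big)z\Big]=0,
\]
with $z(0)=-1$ and $z'(0)=\frac{11}2+n(0)\in(0,7)$. We claim that $|z|\le1$. The lower bound follows from $\mathcal N[-1]=-(\frac{11}2+n+5T\ell)/(1+T)<0$.

On $(0,2]$ we compare $z$ with $\bar z=\frac{4T-1}{3T+1}$, which has $\bar z(0)=-1$, $\bar z'(0)=7$ and $\bar z(2)=1$. Since $n<1$,
\[
(1+T)(3T+1)^2\mathcal N[\bar z]\ge\tfrac12+10T-13T^2+T(4T-1)(19-6T)\ell .
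\]
For $T\le\frac14$, \eqref{e:conc} gives $(19-6T)\ell\le10$, so the right side is at least $\frac12+27T^2$. For $\frac14\le T\le2$, \eqref{e:bounds} gives $(19-6T)\ell\ge5$, so it is at least $\frac12+5T+7T^2$. Hence $z<\bar z\le 1$ on $(0,2]$. For $T\ge2$ we have $(4-T)\ell\ge\frac32$, and so
\[
(1+T)\mathcal N[1]=\tfrac52-n+(4-T)\ell-2-\tfrac2T>0 .
\]
This proves the claim.

At a first zero of $j$ in $(0,T_0)$ we would get $\sigma=\sigma_\tau=0$, which is impossible. Therefore $|\sigma|\le j$ on $[0,T_0]$. Multiplying \eqref{e:sigma} by $F$ and letting $T\to T_0$ gives $2(1+T_0)j=(3T_0-2)\sigma$ at $T_0$. Since $T_0<4$, this forces $\sigma=0$ at $T_0$. Thus $\sigma\equiv0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{p:lin}(ii)}
Let $\lambda$ and $\Phi>0$ be the first eigenvalue and eigenfunction in $\mathcal V$ of
\begin{equation}\label{e:Phi}
-\cos^{-3}\theta\,\big(\cos^3\theta f\Phi_\theta\big)_\theta+(4f-D)\Phi=\lambda\Phi .
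\end{equation}
This is the equation in (ii), so we only need $\lambda>0$. We multiply $\Phi$ by the coordinate functions, a device of Payne, P\'olya and Weinberger \cite{PPW}. For $\mathcal Q(\psi)=\int_{\Omega\cap\mathbb S^4}(f|\nabla_{\mathbb S^4}\psi|^2-D\psi^2)$ we have
\[
\sum_{i=1}^5\mathcal Q(x_i\Phi)=\mathcal Q(\Phi)+4\int f\Phi^2=\lambda\int\Phi^2 .
\]
Each $\partial_ih$ is a zero-homogeneous solution of $L\phi=0$. By \eqref{e:der}, the quotient $\rho_i=x_i\Phi/\partial_ih$ is smooth on $\overline\Omega\cap\mathbb S^4$. Since $f$ vanishes on the boundary, integration by parts gives
\[
\mathcal Q(x_i\Phi)=\int f(\partial_ih)^2|\nabla_{\mathbb S^4}\rho_i|^2\ge0 .
\]
If $\lambda\le0$, then all the $\rho_i$ are constant, and so is $p/v$. But $p/v$ equals $1/\alpha<\frac{10}3$ at $T=0$ and $2T_0>4$ at $T_0$.\qed

\subsection{Proof of Proposition \ref{p:lin}(iii)}
The function $\cos^3\theta f\Phi_\theta$ vanishes at $0$ and $\theta_0$, and its derivative has the sign of the decreasing function $4f-D-\lambda$. Hence $\chi:=\Phi_\theta/\Phi\ge0$. Put $\gamma=g+f\chi\ge0$. By \eqref{e:polar},
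\[
|\nabla h-hX|^2-1=9f^2+\gamma^2-1=f\mathcal E,\qquad \mathcal E:=8f+2g\chi+f\chi^2-2D .
\]
We must show that $\mathcal E>0$ on $[0,\theta_0]$. This holds at $0$ because $9f_0^2>1$, and \eqref{e:Phi} gives $\mathcal E(\theta_0)=2\lambda$. From \eqref{e:polar} and \eqref{e:Phi},
\[
\gamma_\theta=\mathcal E-\lambda+\gamma(3\tau-2\chi).
\]
At a zero of $\mathcal E$, Lemma \ref{l:prof} gives $5\gamma<9g$ and $2g\chi+f\chi^2\ge3\tau g+\frac52Tf-5f$. The latter implies
\[
\gamma(3\tau-2\chi)\le5f-f\big(\chi^2-3\tau\chi+\tfrac52T\big)\le5f .
\]
So at every zero of $\mathcal E$ we have
\[
\tfrac12(f\mathcal E)_\theta=-9fg+\gamma\gamma_\theta\le f(5\gamma-9g)<0 .
\]
This is impossible at the last zero before $\theta_0$, so there are no zeros.\qed

\section{Subcalibration of the limit cone}

In this section we prove Proposition \ref{p:cal}.

\subsection{Below and near the graph}\label{ss:below}
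Let $b_1=\nabla h+(w-h)X$. For $x\in\Omega$, \eqref{e:h} and Proposition \ref{p:lin}(ii) give
\[
\cR(b_1,1-|b_1|^2)=2\lambda\delta-r^2\big(3|X|^2+2\dive X\big)\delta^2 .
\]
The quotient of this expression by $\delta$ is affine in $w$. It equals $2\lambda$ at $w=h$. At $w=0$ we have $\cR=1-|b_1|^2$ and $\delta=-f$, so the quotient is at least $c$ by Proposition \ref{p:lin}(iii). For $x\notin\Omega$ and $\delta\le1$, the identity holds up to an error $O(f^2)$, and $|f|\le\delta$. Therefore, for $\zeta_1=1-|b_1|^2-e_0\delta^2$ with $e_0$ small, there is $c>0$ such that
\begin{equation}\label{e:R1}
\delta\,\cR(b_1,\zeta_1)\ge c\delta^2\qquad\text{on }\{\delta\le c\}.
\end{equation}

\subsection{Above the graph}
In $\{w>h^+\}$ let $\phi=w-h^+$ and $\eta=\phi/r$. We will choose functions $U(\eta)$ and $\Psi(\theta,\eta)$, separately over $\Omega$ and over its complement. Define
\[
\mathbf P=\ind_\Omega\big[(w^2-h^2)\nabla h+h\phi^2X\big]+r^2(\Psi e_\theta-Ue_r),
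\]
\[
2w\,b_2=\partial_w\mathbf P,\qquad w\,\zeta_0=\dive\mathbf P+h^+(1+|\nabla h|^2),
\]
where the divergence is taken on each side of $\{\theta=\theta_0\}$. Then $\cR(b_2,\zeta_0)=0$ on each side. Put
\[
\mathbf Y=\frac{\Psi_\eta e_\theta-U_\eta e_r}{2\eta},\qquad
\mathcal H=6U-\eta U_\eta-\frac{U_\eta^2}{4\eta}-\Psi_\theta+3\tau\Psi-\frac{\Psi_\eta^2}{4\eta}.
\]

\begin{lemma}\label{l:G}
The function $G=\frac wr(1-|b_2|^2-\zeta_0)$ is given by
\[
G=\mathcal H+\lambda\eta^2+\frac{f\eta}{f+\eta}|\phi X-\mathbf Y|^2\quad\text{for }x\in\Omega,\qquad G=\mathcal H+\eta\quad\text{for }x\notin\overline\Omega .
\]
\end{lemma}

\begin{proof}
The quantity $rG$ is the minimum over $P\in\R^5$ of
\[
w(1+|P|^2)-h^+(1+|\nabla h|^2)-\big(\partial_w\mathbf P\cdot P+\dive\mathbf P\big).
\]
For $x\in\Omega$ write $P=\nabla h+P'$ and subtract the contributions of the three terms of $\mathbf P$ in turn. By \eqref{e:h}, the first leaves $w|P'|^2-\phi^2\Delta h$. By Proposition \ref{p:lin}(ii), the second leaves $h|P'-\phi X|^2+\phi|P'|^2+\lambda r\eta^2$. The third leaves
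\[
h|P'-\phi X|^2+\phi|P'-\mathbf Y|^2+r(\lambda\eta^2+\mathcal H).
\]
Minimizing in $P'$ gives the formula. For $x\notin\overline\Omega$ the expression equals $w|P-\mathbf Y|^2+w+r\mathcal H$.
\end{proof}

\noindent\emph{Step 1. The choice over $\Omega$.} Let $\tau_0=\tan\theta_0$ and
\[
\xi=\frac{1+T}{1+T_0}\in\Big[\frac3{13},1\Big],\qquad
\mu=\frac{13}{48\xi}-\frac1{12}\in\Big[\frac3{16},\frac{11}{10}\Big],\qquad
\bar\eta=\frac{\xi^{3/4}}{2\tau_0}.
\]
We take
\[
U=\tfrac49\eta^3,\qquad \Psi=\tfrac89\tau\eta^3+\tau\mu\,\eta^2\min\{\eta,\bar\eta\}.
\]
Since $\Psi=0$ at $\theta=0$, the field $\mathbf P$ is locally Lipschitz over $\Omega$. We claim that
\begin{equation}\label{e:Gin}
G\ge\lambda\eta^2\qquad\text{for }x\in\Omega .
\end{equation}
Put $B=\mu+T(\frac94\mu^2-\frac16)$. Using $\mu_\theta=-2\tau(\mu+\frac1{12})$ and $\bar\eta_\theta=\frac32\tau\bar\eta$, we find $\mathcal H=-B\eta^3$ for $\eta<\bar\eta$. For $\eta>\bar\eta$ we find
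\[
\mathcal H=-\bar\eta\eta^2\Big[B+T\mu\Big(\frac16-\frac94\mu+\mu\frac{\bar\eta}\eta\Big)\Big]\ge-B\bar\eta\eta^2 .
\]
The radial component of $\phi X-\mathbf Y$ is $-\frac43\eta$, and $\frac{\eta}{f+\eta}\ge\frac{\min\{\eta,\bar\eta\}}{f+\bar\eta}$. By Lemma \ref{l:G}, it is therefore enough to prove
\begin{equation}\label{e:B}
B\le\frac{16}9\,\frac f{f+\bar\eta}.
\end{equation}

By \eqref{e:conc}, $f/\bar\eta\ge\frac{2f_0}{\sin\theta_0}(1-\xi)\xi^{-5/4}$. By \eqref{e:f0} and $T_0<\frac{10}3$, we have $\frac{\sin\theta_0}{2f_0}<\sqrt{29/26}<1.06$. Hence
\[
\frac f{f+\bar\eta}\ge\frac{1-\xi}{1-\xi+1.06\,\xi^{5/4}} .
\]
The denominator is convex in $\xi$. It is less than $\frac{32}{33}$ at $\xi=\frac3{13}$ and $\xi=\frac{13}{20}$, and less than $\frac{16}{15}$ at $\xi=1$. The value $\xi=\frac{13}{20}$ corresponds to $\mu=\frac13$. So it suffices to show that $B\le c(1-\xi)$, with $c=\frac{11}6$ for $\mu\ge\frac13$ and $c=\frac53$ for $\mu\le\frac13$. Now
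\begin{align*}
\Pi_c(\mu)&:=(48\mu+4)\big(c(1-\xi)-B\big)\\
&\phantom{:}=c(48\mu-9)-\mu(48\mu+4)-(13T_0+9-48\mu)\big(\tfrac94\mu^2-\tfrac16\big).
\end{align*}
For $\frac13\le\mu\le\frac{11}{10}$ this decreases with $T_0$, and $T_0<\frac{10}3$ gives
\[
\Pi_{11/6}(\mu)\ge2(3\mu-2)^2(6\mu-1)+\tfrac29+4\mu-\tfrac{15}4\mu^2>0 .
\]
On $[\frac3{16},\frac13]$ the polynomial $\Pi_{5/3}$ is concave, because $T_0>2$, so we check the endpoints. At $\mu=\frac3{16}$ we have $\xi=1$ and $B=\frac3{16}-\frac{269}{3072}T_0<0$, because $T_0>\frac{20}9$. At $\mu=\frac13$ we have $T<2$ and $B<\frac12<\frac53\cdot\frac7{20}$. This proves \eqref{e:B} and \eqref{e:Gin}.

\medskip
\noindent\emph{Step 2. The choice outside $\Omega$.} Let $c_*=\frac89+\frac3{16}=\frac{155}{144}$. Let $\psi\in C^1[0,\infty)$ equal $z^2-c_*z^3$ for $z\le\frac9{20}$ and be affine afterwards; its slope there is $\frac{63}{256}$. Note that $0\le\psi\le z\min\{z,1\}$. With $z=\tau\eta$ and a small constant $e_2>0$, we take
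\[
U=\tfrac23\eta^3,\qquad \Psi=-\rho(\theta)\,\frac{\psi(z)}T,\qquad\rho=1-e_2(\theta-\theta_0).
\]
Let $G_1$ be the value of $G$ when $\rho$ is replaced by $1$. By Lemma \ref{l:G},
\[
\tau G_1=z-5\psi+z\psi'-\frac{\psi'^2}{4z}+\frac{z^3-2\psi+z\psi'}T .
\]
For $z\le\frac9{20}$, since $1/T<\frac9{20}$, this equals
\[
z^2\Big[3(c_*-1)-\Big(\frac94c_*^2-2c_*+\frac{c_*-1}T\Big)z\Big]\ge z^2\,(0.229-0.489\,z)\ge0.008\,z^2 .
\]
For $z\ge\frac9{20}$ its derivative in $z$ is
\[
1-4\psi'+\frac{\psi'^2}{4z^2}+\frac{3z^2-\psi'}T\ge\frac1{64}.
\]
Hence $\tau G_1\ge c\,z\min\{z,1\}$. Since $0<\rho\le1$, we have $G\ge\rho G_1+(1-\rho)\eta-e_2\psi/T$. For small $e_2$ we obtain
\begin{equation}\label{e:Gout}
G\ge c\,\eta\big(\min\{\eta,1\}+\theta-\theta_0\big)\qquad\text{for }x\notin\overline\Omega .
\end{equation}
For $w\le4r$ the functions $b_2$ and $\zeta_0$ are bounded. So the axis $\{s=0\}$, which has codimension four, does not contribute to $\cR$.

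\medskip
\noindent\emph{Step 3. The interface.} The distribution $\cR(b_2,\zeta_0)$ is thus a measure on $\{|\theta|=\theta_0\}$. Its density is the value of $\partial_w\mathbf P\cdot e_\theta$ from inside $\Omega$ minus the value from outside. As $\nabla h=-e_\theta$ there, the density is $r/\tau_0$ times
\[
-2z+\tfrac83z^2+\tfrac3{16}\partial_z\big(z^2\min\{z,\tfrac12\}\big)+\psi'(z).
\]
This vanishes for $z\le\frac9{20}$ and increases on $[\frac9{20},\frac12)$. For $z>\frac12$ it equals $\frac83z^2-\frac{29}{16}z+\frac{63}{256}\ge\frac5{768}$. Hence $\cR(b_2,\zeta_0)\ge0$.

\subsection{Proof of Proposition \ref{p:cal}}
We work in $\{h^+<w\le4r\}$. By \eqref{e:Gin}, \eqref{e:Gout} and the formulas of Lemma \ref{l:G}, $G$ is bounded above and below by positive multiples of $\delta^2-(f^-)^2$. Also $|b_2-\nabla h|\le C\delta$. For small $e_3>0$, set
\[
\zeta_2=\zeta_0+e_3\,\frac rw\big(\delta^2-(f^-)^2\big).
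\]
This function is bounded, and
\begin{equation}\label{e:R2}
\cR(b_2,\zeta_2)\ge2e_3\delta,\qquad c\delta^2\le1-|b_2|^2-\zeta_2\le C\frac rw\delta^2 .
\end{equation}

Given $e_4>0$, choose a smooth logarithmic cutoff $\omega(\delta)\in[0,1]$ with $|\delta\omega'|\le e_4$, equal to $1$ on a neighborhood of $(-\infty,0]$ and supported where \eqref{e:R1} holds. Let
\[
(b,\zeta)=\omega\,(b_1,\zeta_1)+(1-\omega)(b_2,\zeta_2).
\]
The cutoff contributes to $\cR(b,\zeta)$ the term
\[
\omega'\,\frac wr\Big[\zeta_1-\zeta_2+2(b_1-b_2)\cdot(\nabla h+\delta e_r)\Big].
\]
Since $\zeta_i+2b_i\cdot\nabla h=1+|\nabla h|^2-|b_i-\nabla h|^2-(1-|b_i|^2-\zeta_i)$, this term is at most $Ce_4\delta$ in absolute value. For small $e_4$ it is absorbed by \eqref{e:R1} and \eqref{e:R2}. So (a) and (c) hold for $w<4r$, and (b) holds there by convexity.

For $3r\le w\le4r$ we have $b\cdot e_r\le f^+-\frac23\eta<-1$, and hence $\zeta<0$. We multiply $(b,\zeta)$ by a non-increasing cutoff $\tilde\omega(w/r)$, equal to $1$ on $[0,3]$ and supported in $[0,4)$. This adds to $\cR$ the term $\tilde\omega'\frac wr(\zeta+2\frac wr\,b\cdot e_r)\ge0$, and it preserves (b) by convexity.\qed

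\section{Cones with small contact angle}

In this section we prove Proposition \ref{p:exact}. We use the original vertical variable $Y=\eps y$.

\subsection{The hodograph transform}
Following \cite{KN}, we describe $W$ by $s=S(t,Y,w)$, where $w=W(x,Y)$. The domain becomes the fixed wedge $K_\eps=\{0<Y<\eps w\}$, and $E_\eps$ becomes a multiple of
\[
\int_{K_\eps}\cL(S,DS),\qquad \cL(S,DS)=S^3\,\frac{1+S_t^2+S_Y^2+S_w^2}{S_w}.
\]
The Hessian of $\cL$ in $DS$ is positive definite when $S,S_w>0$. Let
\[
\mathcal A(S)=\big(\cL_S-\dive_{t,Y,w}\cL_{DS}\ \text{ in }K_\eps,\quad \cL_{DS}\cdot\nu\ \text{ on the two faces}\big).
\]
The first component is $2S^3(\Delta W+W_{YY})$, and
\[
\cL_{DS}=S^3\big(-2W_t,\,-2W_Y,\,1-|\nabla W|^2-W_Y^2\big).
\]
So \eqref{e:EL} is equivalent to $\mathcal A(S)=0$.

We work with homogeneous functions, even in $t$. We measure them on the cross-section $\{t^2+w^2=1\}$, that is, on the convex planar domain
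\[
\Lambda_\eps=\{(\varphi,Y):0<\varphi<\pi,\ 0<Y<\eps\sin\varphi\}.
\]
We regard $\mathcal A$ as a map from $C^{3,1/2}$ to $C^{1,1/2}\times C^{2,1/2}\times C^{2,1/2}$.

\subsection{Approximate solutions}
Fix an integer $N$. For smooth symmetric one-homogeneous functions $h_j$, let
\[
H=h+\sum_{j=1}^N\eps^{2j}h_j,\qquad \overline W=\sum_{i=0}^{N+1}\frac{(-1)^iY^{2i}}{(2i)!}\Delta^iH .
\]
Then $\overline W$ is even in $Y$, and $\Delta\overline W+\overline W_{YY}$ is a smooth multiple of $Y^{2N+2}$. For $|x|=1$ and small $\eps$, the equation $\overline W(x,\eps y)=y$ has a solution $y=h+O(\eps^2)$ which is smooth in $(x,\eps^2)$. Along it, the defect in the free boundary condition,
\[
|\nabla\overline W|^2+\overline W_Y^2-2\eps^{-1}\overline W_Y-1,
\]
is also smooth in $(x,\eps^2)$. Its value at $\eps=0$ is $|\nabla h|^2+2h\Delta h-1$. Its coefficient of $\eps^{2j}$ is $2Lh_j$ plus a smooth function determined by $h,h_1,\dots,h_{j-1}$.

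By Proposition \ref{p:lin}(i) we can choose $h_1,\dots,h_N$ in turn so that these coefficients vanish on $\overline\Omega$. They then vanish to infinite order at $\partial\Omega$, and the set where $y\ge0$ lies within $O(\eps^2)$ of $\Omega$. So the hodograph transform $\overline S$ of $\overline W$ satisfies
\begin{equation}\label{e:res}
\|\mathcal A(\overline S)\|\le C_N\eps^{2N}.
\end{equation}
The function $\overline S$ is even in $Y$ and jointly smooth in $(t,Y,w,\eps)$, and it equals $S_0$ when $Y=\eps=0$.

\subsection{The linear estimate}

\begin{lemma}\label{l:inv}
There is an integer $M$, independent of $N$, such that for small $\eps$ the operator $\mathcal A'(\overline S)$ is invertible and $\|\mathcal A'(\overline S)^{-1}\|\le C_N\eps^{-M}$.
\end{lemma}

\begin{proof}
Extend functions $\sigma,\psi$ on $\Lambda_\eps$ homogeneously, with degrees $1$ and $-5$. With these degrees the radial fluxes cancel in the integration by parts, and the weak form of $\mathcal A'(\overline S)$ is
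\[
\mathcal B_\eps(\sigma,\psi)=\frac1\eps\int_{\Lambda_\eps}D^2\cL(\overline S,D\overline S)\big[(\sigma,D\sigma),(\psi,D\psi)\big].
\]
We use the $H^1(\Lambda_\eps)$ norm for the measure $\eps^{-1}d\varphi\,dY$. The form is bounded and satisfies G\aa rding's inequality, uniformly in $\eps$. We claim that $\|\sigma\|_{H^1}\le C_N\|\mathcal B_\eps(\sigma,\cdot)\|_{(H^1)^*}$ for small $\eps$.

Otherwise there are $\eps\to0$ and $\sigma_\eps$ of norm one with $\mathcal B_\eps(\sigma_\eps,\cdot)\to0$. After the substitution $Y=\eps y$, these functions are bounded in $H^1(\Lambda_1)$ and their $y$-derivatives tend to zero. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $\sigma_0(\varphi)$. By G\aa rding's inequality $\sigma_0\ne0$.

Test with a smooth $\psi(\varphi)$. Since $\overline S_Y=O(\eps)$, the coefficients of $\partial_Y\sigma_\eps$ in $\mathcal B_\eps(\sigma_\eps,\psi)$ are $O(\eps)$. In the limit,
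\[
\int_0^\pi\sin\varphi\;D^2\cL(S_0,DS_0)\big[(\sigma_0,D\sigma_0),(\psi,D\psi)\big]\,d\varphi=0 .
\]
This is the linearized equation at $S_0$ of $\int w\cL\,dt\,dw$, which is the hodograph form of \eqref{e:E0}. So $h_s\sigma_0$, regarded as a function of $x$, is a non-zero symmetric one-homogeneous solution of $L\phi=0$ with angular part in $\mathcal V$. It is smooth by Section \ref{s:lin}, which contradicts Proposition \ref{p:lin}(i).

By the claim and the Fredholm alternative, all data admit a unique weak solution, and its $H^1$ norm is at most $C_N\eps^{-1}$ times the H\"older norm of the data. Away from the two vertices of $\Lambda_\eps$, Schauder estimates on balls of radius $c\eps$ give a $C^{3,1/2}$ bound with the loss of a fixed power of $\eps$.

Near a vertex we restrict instead to the plane $t=\pm1$, where the domain is a sector. A linear change of variables with bounded distortion turns the principal part at the vertex into the Laplacian, and the conormal derivatives at the vertex into normal derivatives. The new opening is comparable to $\eps$. After a fixed dilation, Lemma \ref{l:sector} completes the proof.
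\end{proof}

\subsection{Proof of Proposition \ref{p:exact}}
The map $\mathcal A$ has bounded second derivative on a ball of fixed radius around $\overline S$, uniformly in $\eps$. Take $N=M+1$. By \eqref{e:res}, Lemma \ref{l:inv} and the contraction principle, there is a solution of $\mathcal A(S)=0$ with
\[
\|S-\overline S\|_{C^{3,1/2}}\le C\eps^{M+2}.
\]
Set $S_\eps(t,y,w)=S(t,\eps y,w)$. The stated limits hold for $\overline W$ by its definition. They pass to $W_\eps$ by the last estimate, since $\eps^{-2}\partial_yW_\eps=-\eps^{-1}S_Y/S_w$.\qed

\section{Minimality}

In this section we prove Proposition \ref{p:min}. Let $\mathcal W=\{(x,y,w):0<y<w\}\subset\R^7$. For a triple $\Xi=(b,a,\zeta)$ on $\mathcal W$ with values in $\R^5\times\R\times\R$, put
\[
\cD\Xi=\zeta_w-2\dive b-2a_y .
\]
We call $\Xi$ \emph{admissible} if it takes values in the convex set $\{\zeta+|b|^2+\eps^2a^2\le1\}$. In that case
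\begin{equation}\label{e:young}
2b\cdot\nabla W+2aW_y+\zeta\le|\nabla W|^2+\eps^{-2}W_y^2+1 .
\end{equation}
We say that a quantity has the \emph{right sign} if it is non-negative above the graph of $W_\eps$, that is in $\{s<S_\eps\}$, and non-positive in $\{s>S_\eps\}$.

\medskip
\noindent\emph{Step 1. Near the graph.} Let $(b,\zeta)$ be given by Proposition \ref{p:cal}. On
\[
\mathcal U=\overline{\mathcal W}\cap\big\{|s-S_0|\le c_1\sqrt{t^2+w^2}\big\}\setminus\{0\},
\]
with $c_1$ small, this pair is smooth. For small $e_1>0$ set
\[
a_0=-y\Big(\dive b-\frac12\zeta_w+\frac{e_1\delta}r\Big),\qquad \Xi_0=(b,a_0,\zeta).
\]
Then $a_0=-y\Delta h$ on $\Sigma$, and
\[
\cD\Xi_0=\frac{2e_1\delta}r,\qquad (2a_0+\zeta)\big|_{y=w}=\cR(b,\zeta)-2e_1\frac wr\delta .
\]
On $\Sigma$ we have $\partial_s\delta=-h_s/r<0$. By Proposition \ref{p:cal}(a), after reducing $e_1$ and $c_1$, both functions have strictly negative $s$-derivative on $\mathcal U$.

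We now add to $b$, $a_0$ and $\delta$ terms which are constant in the direction $e_s$. We choose them so that the new functions satisfy
\[
b_\eps=\nabla W_\eps,\qquad a_\eps=\eps^{-2}\partial_yW_\eps,\qquad\delta_\eps=0\qquad\text{on }\{s=S_\eps\}.
\]
Let $\zeta_\eps=1-|b_\eps|^2-\eps^2a_\eps^2-e_0\delta_\eps^2$ and $\Xi_\eps=(b_\eps,a_\eps,\zeta_\eps)$. This triple is admissible, gives equality in \eqref{e:young} on the graph of $W_\eps$, and has $a_\eps=0$ on $\{y=0\}$. By Proposition \ref{p:exact}, $\Xi_\eps\to\Xi_0$ in $C^2_{\rm loc}(\mathcal U)$.

On the graph, the chain rule and \eqref{e:EL} give
\[
\cD\Xi_\eps=-2\big(\Delta W_\eps+\eps^{-2}\partial_{yy}W_\eps\big)=0,\qquad (2a_\eps+\zeta_\eps)\big|_{y=w}=0 .
\]
For small $\eps$ both functions are still decreasing in $s$, by homogeneity and compactness. Hence they have the right sign on $\mathcal U$.

\medskip
\noindent\emph{Step 2. The global field.} On all of $\mathcal W$ define
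\[
\widetilde\Xi=\Big(b,\,-\frac y{2w}\zeta,\,\zeta\Big),\qquad\text{so that}\qquad\cD\widetilde\Xi=\frac{\cR(b,\zeta)}w .
\]
Fix a smooth zero-homogeneous cutoff $\omega(x,w)\in[0,1]$, equal to $1$ near $\Sigma$ and vanishing for $|s-S_0|\ge\frac{c_1}2\sqrt{t^2+w^2}$. Let
\[
\Xi=\omega\,\Xi_\eps+(1-\omega)\widetilde\Xi .
\]
For small $\eps$ the graph of $W_\eps$ lies in the interior of $\{\omega=1\}$. By Proposition \ref{p:cal}(b), $\widetilde\Xi$ is admissible on $\{\omega<1\}$ for small $\eps$, so $\Xi$ is admissible.

Since $\omega$ does not depend on $y$, its derivatives enter $\cD\Xi$ only through $b_\eps-b$ and $\zeta_\eps-\zeta$. They contribute $o(1)/r$. On their support, $\cD\Xi_\eps$ and $\cD\widetilde\Xi$ have the right sign and absolute value at least $c/r$. By Proposition \ref{p:cal}(c), $\cD\Xi$ therefore has the right sign throughout $\mathcal W$, in the sense of distributions.

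From now on $(b,a,\zeta)$ denote the components of $\Xi$. At points with $w>0$, the function $a$ tends to $0$ on the face $\{y=0\}$, and $2a+\zeta$ has a limit with the right sign on the face $\{y=w\}$.

\medskip
\noindent\emph{Step 3. Comparison.} Let $W\ge y$ be in $H^1_{\rm loc}$ and agree with $W_\eps$ outside a bounded set. All integrals in $(x,y)$ are taken over this set. Choose a probability density $\varrho\in C_c^\infty(\mathcal W)$ and put
\[
\Xi^\sigma(P)=\int\Xi(P+\sigma P')\varrho(P')\,dP',\qquad\sigma>0 .
\]
As $\mathcal W$ is a convex cone, $\Xi^\sigma=(b^\sigma,a^\sigma,\zeta^\sigma)$ is admissible and smooth on $\overline{\mathcal W}$, with bounded derivatives. Let
\[
I_\sigma(W)=\int_{\{W>y\}}\big(2b^\sigma\cdot\nabla W+2a^\sigma W_y+\zeta^\sigma\big)\,dx\,dy,\qquad\iota=\ind_{\{w<W\}}-\ind_{\{w<W_\eps\}},
\]
where $\Xi^\sigma$ is evaluated at $(x,y,W)$. By \eqref{e:young}, $I_\sigma(W)\le E_\eps(W)$. The divergence theorem between the two graphs gives
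\[
I_\sigma(W)-I_\sigma(W_\eps)=\int_{\mathcal W}\iota\,\cD\Xi^\sigma+\int_{\{y=w\}}\iota\,(2a^\sigma+\zeta^\sigma)\,dx\,dy-2\int_{\{y=0\}}\iota\,a^\sigma\,dx\,dw .
\]
The first integrand is non-negative except within distance $C\sigma$ of the graph of $W_\eps$. There it is bounded by $C/|P|$, because $\Xi$ is bounded, zero-homogeneous, and $C^1$ in a conical neighborhood of the graph. So its negative part tends to zero in $L^1$ as $\sigma\to0$.

By dominated convergence, the second integral has a non-negative limit, the third tends to zero, and $I_\sigma(W_\eps)\to E_\eps(W_\eps)$. Hence $E_\eps(W)\ge E_\eps(W_\eps)$.\qed

\section{Proof of Theorem \ref{t:small}}

The dimension reduction in \cite[Section 2.7]{FTV} involves only cones with $m/q=\kappa(x_0)$ for $x_0\in B_1'$. So it suffices to show that $d^*(\kappa)\ge7$ for small $|\kappa|$. Sharpness follows by taking half of the cone of \cite{DJ} and adding tangential variables.

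Suppose that $d\le6$, $q=1$, $m_j\to0$, and that $u_j$ are non-zero one-homogeneous global minimizers which are not half-plane solutions.

\medskip
\noindent\emph{Step 1. Compactness.} The Lipschitz estimate of \cite[Theorem 2.1]{FTV} depends on $m_j$ only through a bound for $|m_j|$. So the $u_j$ are uniformly Lipschitz.

Non-degeneracy is also uniform. Up to a term fixed by the boundary datum, $J$ is the integral of $|\nabla u|^2-2m_j\partial_du+\ind_{\{u>0\}}$, which is comparable to $|\nabla u|^2+\ind_{\{u>0\}}$. Comparing $u_j$ with its product with a cutoff and filling the hole, we get, for concentric balls,
\[
|\{u_j>0\}\cap B_\rho^+|\le\frac C{(R-\rho)^2}\int_{B_R^+}u_j^2,\qquad\rho<R .
\]
Applying this on $d$ nested balls and using the Lipschitz bound gives $\sup_{B^+_{R/4}}u_j\le CR^{-1}(\sup_{B_R^+}u_j)^2$. By iteration, $\sup_{B_{2R}^+}u_j\le cR$ implies $u_j=0$ in $B_R^+$.

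By the usual compactness argument \cite[Chapter 6]{V}, a subsequence converges to a non-zero one-homogeneous global minimizer with $m=0$. Its even extension minimizes the Alt--Caffarelli functional, since each half of a competitor can be tested separately. By \cite[Theorem 1.1]{OAI}, every non-zero one-homogeneous global minimizer of that functional in dimension at most six is of the form $(x\cdot e)^+$ with $|e|=1$. Evenness gives $e\perp e_d$.

Let $\ell_j=\sqrt{1-m_j^2}\,x_1+m_jx_d$. Let $\eps_j$ be the least number such that, after a rotation of $u_j$ fixing $e_d$,
\begin{equation}\label{e:flat}
(\ell_j-\eps_j|x|)^+\le u_j\le(\ell_j+\eps_j|x|)^+ .
\end{equation}
By the convergence and the non-degeneracy, $0<\eps_j\to0$.

\medskip
\noindent\emph{Step 2. Linearization away from the edge.} Write $x=(x_1,x'',x_d)$ and $\varrho=|(x_1,x_d)|$. On $\overline{\{u_j>0\}}$ let $v_j=(u_j-\ell_j)/\eps_j$, so that $|v_j|\le|x|$. We use De Silva's compactness argument \cite[proof of Lemma 4.1]{DS} near the free boundary, and even reflection near the wall. A subsequence of $v_j$ then converges, locally uniformly in $\{\varrho>0\}$, to a harmonic function in $\{x_1>0,\ x_d>0\}$ with zero Neumann data on both faces.

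After two reflections the limit is harmonic outside $\{\varrho=0\}$. This set is removable, because the limit is locally bounded. Being one-homogeneous, the limit equals $\xi\cdot x''$ for some $|\xi|\le1$.

\medskip
\noindent\emph{Step 3. Convergence up to the edge.} Fix $|x_0''|=1$ and a small $\varrho_0>0$. On the cylinder $\{|x''-x_0''|\le1,\ \varrho\le\varrho_0,\ x_d\ge0\}$ consider
\[
P=8|x''-x_0''|^2-8d\varrho^2-\varrho_0(x_1+x_d)+(8d+3)\varrho_0^2 .
\]
For large $j$, we have $|v_j-\xi\cdot x''|<P$ where $|x''-x_0''|=1$ or $\varrho=\varrho_0$.

Suppose that $v_j-\xi\cdot x''-P$ has a positive maximum $c_j$ on the cylinder. Then the positive part of $\psi=\ell_j+\eps_j(\xi\cdot x''+P+c_j)$ touches $u_j$ from above at a point of $\overline{\{u_j>0\}}$. We have $\Delta\psi<0$, and $\partial_d\psi<m_j$ on the wall. On the free boundary $x_1=o(1)$, so for large $j$ we have there
\[
|\nabla\psi|<1,\qquad|\nabla\psi|^2-(\partial_d\psi)^2<1-m_j^2 .
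\]
These strict inequalities exclude contact in the interior, on the wall, on the free boundary and on the contact line, because minimizers are viscosity solutions \cite[Definition 2.8 and Theorem 2.10]{FTV}. Hence $v_j-\xi\cdot x''\le P$.

The bound $v_j-\xi\cdot x''\ge-P$ is proved in the same way. Here the test function is increasing in $x_1$, so it is non-positive on $\{u_j=0\}$ near the contact point.

Since $\varrho_0$ is arbitrary, $v_j-\xi\cdot x''\to0$ uniformly on $\overline{\{u_j>0\}}\cap\partial B_1$. The function $\ell_j+\eps_j\xi\cdot x''$ differs by $O(\eps_j^2)|x|$ from a rotation of $\ell_j$ fixing $e_d$. After this rotation, \eqref{e:flat} holds with $o(\eps_j)$ in place of $\eps_j$. This contradicts the choice of $\eps_j$.\qed

\appendix
\section{Schauder estimates in thin sectors}

The following is a standard corner estimate, in which we keep track of the dependence on the opening.

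\begin{lemma}\label{l:sector}
Let $V=\{0<\varrho<1,\ 0<\vartheta<\Theta\}$ be a planar sector with $\Theta\le\frac12$. Let $\sigma\in H^1(V)$ be $C^{3,1/2}$ up to the sides away from the vertex, and let it solve
\[
\Delta\sigma+a^{ij}\sigma_{ij}+b^i\sigma_i+c\sigma=g_0\ \text{ in }V,\qquad\partial_\nu\sigma+b_\pm^i\sigma_i+c_\pm\sigma=g_\pm\ \text{ on the two sides}.
\]
Suppose that $a^{ij}$ and $b^i_\pm$ vanish at $0$ and are bounded by $\frac14$. Then
\[
\|\sigma\|_{C^{3,1/2}(V\cap B_{r_0})}\le C\Theta^{-M}\big(\|\sigma\|_{H^1}+\|g_0\|_{C^{1,1/2}}+\|g_\pm\|_{C^{2,1/2}}\big),
\]
where $M$ and $r_0$ are absolute constants and $C$ depends only on the $C^3$ norms of the coefficients.
\end{lemma}

\begin{proof}
Normalize the sum of norms on the right to be $1$. All implied constants below have the form $C\Theta^{-M}$, and the radius is reduced by a fixed factor at each step. We write $O_k(\varrho^\gamma)$ for a function which is $O(\varrho^\gamma)$ in the scale-invariant $C^{k,1/2}$ norm on dyadic annuli.

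A ball of radius $c\Theta\varrho$ at distance $\varrho$ from the vertex meets at most one side. Schauder estimates on such balls, together with the embedding $H^1\subset L^4$, give $\sigma=O_3(\varrho^{-1/2})$.

Suppose that $\sigma=P+O_3(\varrho^\gamma)$, where $\gamma\in\{-\frac12,\frac12,\frac32,\frac52\}$ and $P$ is a polynomial with bounded coefficients. We prove the same with $\gamma+1$. Let $j=\gamma+\frac12$. Taylor expansion of the data gives
\[
\Delta(\sigma-P)=P_0+O_1(\varrho^{\gamma-1}),\qquad\partial_\nu(\sigma-P)=P_\pm+O_2(\varrho^\gamma),
\]
where $P_0$ and $P_\pm$ are homogeneous polynomials of degrees $j-2$ and $j-1$ (zero if the degree is negative).

For $1\le j\le3$, the map $P'\mapsto(\Delta P',\partial_\nu P')$ on homogeneous polynomials of degree $j$ acts between spaces of dimension $j+1$. It is injective because $j<\pi/\Theta$. Its determinant is analytic in $\Theta$, so its inverse is bounded by a power of $\Theta^{-1}$. Adding a suitable $P'$ to $P$, we may assume that $P_0=P_\pm=0$.

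The coefficients $\sigma_i(\varrho)$ of $\sigma-P$ in the basis $\cos(i\pi\vartheta/\Theta)$ now satisfy
\[
(\varrho\partial_\varrho)^2\sigma_i-(i\pi/\Theta)^2\sigma_i=O(\varrho^{\gamma+1})
\]
on an interval $(0,\varrho_1)$, uniformly in $i$. Thus $\sigma_0=c_0+c_0'\log\varrho+O(\varrho^{\gamma+1})$, and $c_0'=0$ since $\sigma\in H^1$. For $i\ge1$, the maximum principle and the bound $\sigma_i=O(\varrho^{-1/2})$ give
\[
\sigma_i=O\big(i^{-2}\varrho^{\gamma+1}+(\varrho/\varrho_1)^{i\pi/\Theta}\big).
\]
Summing over $i$ for $\varrho\le\varrho_1/2$ and applying the local Schauder estimates again, we get $\sigma=P+c_0+O_3(\varrho^{\gamma+1})$. After four steps we reach $\sigma=P+O_3(\varrho^{7/2})$, which implies the estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} G. Alberti, G. Bouchitt\'e, G. Dal Maso, \emph{The calibration method for the Mumford--Shah functional and free-discontinuity problems}, Calc. Var. Partial Differential Equations 16 (2003), 299--333.

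\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{AP} H. W. Alt, D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986), 63--107.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004), 83--97.

\bibitem{CEL} O. Chodosh, N. Edelen, C. Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, arXiv:2401.08028.

\bibitem{DP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009), 233--241.

\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

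\bibitem{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009), 1--21.

\bibitem{FR} X. Fern\'andez-Real, \emph{Classification of blow-ups for the Alt--Phillips problem in three dimensions}, arXiv:2606.00538.

\bibitem{FTV} L. Ferreri, G. Tortone, B. Velichkov, \emph{A capillarity one-phase Bernoulli free boundary problem}, arXiv:2310.14309.

\bibitem{FTW} B. Firester, R. Tsiamis, Y. Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015), 1240--1257.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{OAI} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, September 2026, \texttt{github.com/openai/math}.

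\bibitem{PPW} L. E. Payne, G. P\'olya, H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

\bibitem{SY} O. Savin, H. Yu, \emph{Stable and minimizing cones in the Alt--Phillips problem}, arXiv:2502.18192.

\bibitem{V} B. Velichkov, \emph{Regularity of the One-phase Free Boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\bibitem{AP8} \emph{Singular Alt--Phillips minimizers in dimension eight}, preprint, arXiv:2612.37435.

\end{thebibliography}

\end{document}
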